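\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[centering, totalwidth = 390pt, totalheight = 610pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\cf}{\mathcal F}
\newcommand{\ck}{\mathcal K}
\newcommand{\cn}{\mathcal N}
\newcommand{\Arr}{\textnormal{Arr}}
\newcommand{\Set}{\textnormal{Set}}
\newcommand{\Inj}{\textnormal{Inj}}
\newcommand{\Ainj}{\mathbb{I}\textnormal{nj}}
\newcommand{\Clov}{\textnormal{Clov}}
\newcommand{\For}{\textnormal{For}}
\newcommand{\AFr}{\textnormal{AlgFr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\nm}[1]{\lVert #1\rVert}

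\title[Weak equivalences in accessible model categories]{Algebraic structure on the weak equivalences of an accessible model category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourke proved that the weak equivalences of a combinatorial model category are the morphisms admitting algebra structure for some monad if and only if they are closed under products. We prove this for every accessible model category, and show that without the hypothesis on products an accessible multimonad always exists. Examples on the category of forests show that, in contrast with the combinatorial case, there may be no accessible monad, and that an accessible monad may exist without the weak equivalences forming a small injectivity class. We also prove that every accessible model category is Quillen equivalent to an accessible simplicial model category with all objects fibrant, where an accessible monad does exist.
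\end{abstract}

\maketitle

\section{Introduction}

The fibrations of a model category are defined by a lifting property, and in good cases a choice of liftings is an algebra structure for a monad on the arrow category. Bourke \cite{Bourke} asked how far the same is true of the weak equivalences. Let us say that a monad, or a multimonad, \emph{detects} a class of objects if the objects admitting algebra structure are exactly those in the class. For a combinatorial model category $\cc$ with weak equivalences $W\subseteq\Arr(\cc)$, he obtained the following answers.
\begin{itemize}
\item Four conditions on $W$ are equivalent: closure under products, detection by a monad, detection by an accessible monad, and being the injectivity class of a set of morphisms \cite[Theorem 14]{Bourke}.
\item $W$ is always the injectivity class of a set of cones, and is detected by a multimonad \cite[Theorem 18]{Bourke}.
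\item $\cc$ is Quillen equivalent to a combinatorial model category with all objects fibrant, in which the four conditions hold \cite[Theorem 19]{Bourke}. This builds on work of Nikolaus \cite{Nikolaus}.
\end{itemize}

The motivation given in \cite{Bourke} comes from a wider setting. A model structure on a locally presentable category is \emph{accessible} \cite{RosAcc,HKRS,GKR} if both of its factorisations can be realised by accessible functors. This covers the combinatorial model structures and also many that are not cofibrantly generated, such as Hurewicz-type structures on differential graded modules \cite{BMR}. Riehl had asked for a version of Smith's recognition theorem in this setting, and making weak equivalences algebraic was intended as a first step.

The proofs in \cite{Bourke} do not reach this generality. The first two results depend on $W$ being an accessible and accessibly embedded subcategory of $\Arr(\cc)$, which can fail in an accessible model category. What is known in general is Rosick\'y's observation that $W$ is the image of an accessible functor \cite[Proposition 5.1]{RosRem}; this corrects a stronger claim in \cite{RosAcc}.

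In Section~\ref{sec:monads} we show that this is enough. Our main result, Theorem~\ref{thm:main}, says that in \emph{any accessible model category}
\begin{itemize}
\item $W$ is detected by a monad if and only if it is closed under products;
\item $W$ is always detected by an accessible multimonad;
\item $W$ is detected by an accessible monad if all objects are fibrant.
\end{itemize}
It also says that Bourke's four conditions are equivalent as soon as $W$ is closed under sufficiently filtered colimits, so that it contains his Theorem 14. The key step is to show that the image of any accessible functor into a locally presentable category is the image of a right multiadjoint. For this we apply Bourke's algebraic cone injectives in an auxiliary category, where the witnesses to membership of the class are part of the objects. The required monad is then the codensity monad of the multiadjoint. No large cardinal axioms are used.

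Section~\ref{sec:forests} shows that the two remaining implications of Bourke's theorem are false for accessible model categories, and so settles all implications between the four conditions. The counterexamples of Theorem~\ref{thm:sharp} live on the presheaf category of forests and have finitary factorisations. In one of them the weak equivalences are detected by a monad but by no accessible monad. A related example shows that Smith's theorem becomes false if its set of generating cofibrations is simply replaced by an accessible weak factorisation system, even when $W$ is a small injectivity class.

In Section~\ref{sec:frames} we turn to the third result. Bourke and Henry \cite[Theorem 34]{BH} connect each accessible weak model category, by a zigzag of Quillen equivalences, to a \emph{left semi-model category} with all objects fibrant. They obtain Quillen model categories in the combinatorial case, or under a hypothesis on lifting path objects. Theorem~\ref{thm:frames} shows that each accessible Quillen model category is connected, by a single Quillen equivalence, to an accessible Quillen model category with all objects fibrant, which is moreover simplicial.

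One question that we leave open is whether detection by an accessible monad can be characterised by closure properties of $W$.

\section{Accessible images and weak equivalences as algebras}\label{sec:monads}

\subsection{Accessible images}\label{sec:images}

Classes of objects are assumed closed under isomorphism and are identified with full subcategories. Products are small, and include the empty product. The \emph{image} of a functor is the class of objects isomorphic to one of its values. A class $\ca$ of objects in a locally presentable category $\ck$ is an \emph{accessible image} if it is the image of an accessible functor $\cd\to\ck$ defined on an accessible category. Our references for accessible categories are \cite{AR,MP}.

Let $\cc$ be an accessible model category with fibrations $\cf$ and trivial fibrations $\cf^{t}$. We fix an accessible functorial factorisation
\[
\xymatrix{X\ar[r]^-{Lf}&Ef\ar[r]^-{Rf}&Y}
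\]
of each $f:X\to Y$ as a trivial cofibration followed by a fibration. An \emph{$\cf$-cleavage} of $f$ is a morphism $r:Ef\to X$ with $r\circ Lf=1$ and $f\circ r=Rf$. Morphisms equipped with a cleavage form a category $\Clov(\cf)$, whose morphisms are the squares commuting with the cleavages. The other factorisation gives $\cf^t$-cleavages and a category $\Clov(\cf^t)$ in the same way. By \cite[Lemma 2.11]{GKR} both categories are locally presentable, and their forgetful functors to $\Arr(\cc)$ are right adjoint isofibrations with images $\cf$ and $\cf^t$. These functors create limits.

\begin{Lemma}[Rosick\'y \cite{RosRem}]\label{lem:W}
The weak equivalences of an accessible model category $\cc$ form an accessible image in $\Arr(\cc)$.
\end{Lemma}
\begin{proof}
We have $f\in W$ if and only if $Rf\in\cf^t$. So $W$ is the image of the pullback of $\Clov(\cf^t)\to\Arr(\cc)$ along $R$. A pullback of an isofibration is a bipullback \cite{JS}, so this is an accessible functor between accessible categories by \cite[Theorem 5.1.6]{MP}.
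\end{proof}

\subsection{From accessible functors to right multiadjoints}

A functor $U:\cb\to\ck$ is a \emph{right multiadjoint} if each $X\in\ck$ has a set-indexed family
\begin{equation}\label{eq:units}
(\eta_s:X\to UB_s)_{s\in SX}
\end{equation}
such that every $u:X\to UB$ equals $Ug\circ\eta_s$ for exactly one pair $(s\in SX,\ g:B_s\to B)$. We call $s$ the \emph{type} of $u$. A category is \emph{locally multipresentable} if it is accessible and has connected limits.

A \emph{cone} is a set of morphisms with a common domain $A$. An object $X$ is injective to it if each $A\to X$ factors through some member of the cone. We write $\Inj(J)$ for the class of objects injective to all cones in $J$, and regard morphisms as cones with one member. We need two known facts about a locally presentable category $\cn$.
\begin{itemize}
\item[(A)] A class in $\cn$ is $\Inj(J)$ for a set $J$ of cones if and only if it is accessible and closed in $\cn$ under $\lambda$-filtered colimits for some regular $\lambda$. It is $\Inj(J)$ for a set $J$ of morphisms if and only if it is, in addition, closed under products \cite[Theorems 4.17 and 4.8]{AR}.
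\item[(B)] For a set $J$ of cones, let $\Ainj(J)$ be the category of objects of $\cn$ equipped with a chosen solution to each extension problem. It is locally multipresentable, and its forgetful functor to $\cn$ is an accessible right multiadjoint with image $\Inj(J)$. If $J$ consists of morphisms, this functor is strictly monadic for an accessible monad \cite[Proposition 16 and Theorem 11]{Bourke}.
\end{itemize}

An accessible image need not be closed under $\lambda$-filtered colimits for any $\lambda$, so (A) does not apply to it directly. It is, however, always the projection of a class to which (A) applies.

\begin{Proposition}\label{prop:cover}
Each accessible image $\ca$ in a locally presentable category $\ck$ is the image of an accessible right multiadjoint $U:\cb\to\ck$ with $\cb$ locally multipresentable.
\end{Proposition}
\begin{proof}
Let $\ca$ be the image of $G:\cd\to\ck$. Choose $\lambda$ such that $\cd$ is $\lambda$-accessible and $G$ preserves $\lambda$-filtered colimits, and let $\cd_\lambda$ be a small full subcategory representing the $\lambda$-presentable objects. Let $\cn$ be the comma category whose objects are the triples
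\[
\bigl(P\in[\cd_\lambda^{op},\Set],\quad X\in\ck,\quad \phi:P\to\ck(G-,X)\bigr).
\]
The functor $X\mapsto\ck(G-,X)$ is accessible, so $\cn$ is accessible by \cite[Theorem 2.43]{AR}. It has all colimits, computed separately in $P$ and $X$, and is therefore locally presentable. The projection $Q:\cn\to\ck$ preserves colimits and has the left adjoint $X\mapsto(\varnothing,X,!)$.

Define $\Gamma:\cd\to\cn$ by
\[
\Gamma D=(\cd(-,D),\ GD,\ a\mapsto Ga),
\]
where $\cd(-,D)$ is restricted to $\cd_\lambda$. Then $Q\Gamma=G$, and $\Gamma$ preserves $\lambda$-filtered colimits because both of its components do.

We claim that $\Gamma$ is fully faithful. Let $(\theta,h):\Gamma D\to\Gamma D'$ be a morphism. Since $\cd_\lambda$ is dense, $\theta=\cd(-,g)$ for a unique $g:D\to D'$. The compatibility of $\theta$ and $h$ says that $h\circ Ga=Gg\circ Ga$ for all $a:A\to D$ with $A\in\cd_\lambda$. These morphisms $a$ form a $\lambda$-filtered colimit cocone, which $G$ preserves. Hence $h=Gg$, proving the claim.

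The image of $\Gamma$ is thus equivalent to $\cd$ and closed in $\cn$ under $\lambda$-filtered colimits. By (A) it is $\Inj(J)$ for a set $J$ of cones. By (B) it is the image of an accessible right multiadjoint $V:\Ainj(J)\to\cn$. The composite $U=QV$ is accessible and has the same image as $Q\Gamma=G$. Morphisms $X\to UB$ correspond naturally to morphisms $(\varnothing,X,!)\to VB$, so $U$ is a right multiadjoint.
\end{proof}

\subsection{From right multiadjoints to multimonads and monads}

Following Diers \cite{Diers}, a \emph{multimonad} on $\ck$ is a presheaf $S$ on $\ck$ together with a monad $M$ on its category of elements $\ck/S$. Its algebras are the $M$-algebras, and these lie over $\ck$ through the projection $\pi:\ck/S\to\ck$. For $\ck$ locally presentable we call the multimonad \emph{accessible} if its category of algebras and the forgetful functor to $\ck$ are accessible. The forgetful functor creates connected limits, so the category of algebras is then locally multipresentable.

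Let $U:\cb\to\ck$ be a right multiadjoint. The set $SX$ in \eqref{eq:units} indexes the connected components of the comma category $X/U$, so precomposition makes $S$ a presheaf. Sending $B$ to $UB$ together with the type of $1_{UB}$ defines a functor $\overline U:\cb\to\ck/S$ with $\pi\overline U=U$. A morphism $(X,s)\to\overline UB$ is the same as a morphism $X\to UB$ of type $s$. Thus $\overline U$ has a left adjoint $\overline F(X,s)=B_s$, and $(S,\overline U\,\overline F)$ is the multimonad \emph{induced} by $U$.

There is also an ordinary monad associated to $U$, obtained through the free product completion. This construction goes back to Diers. See \cite[Section 2]{Osmond} for an account, and \cite[Section 2.3]{DM} for its identification with the codensity monad.

\begin{Proposition}\label{prop:monads}
Let $\ck$ be locally presentable, and let $U:\cb\to\ck$ be a right multiadjoint whose image $\ca$ is closed under retracts.
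\begin{enumerate}
\item The induced multimonad detects $\ca$. It is accessible if $\cb$ and $U$ are.
\item If $\ca$ is closed under products, then it is detected by a monad $T$ with
\[
TX=\prod_{s\in SX}UB_s.
\]
\end{enumerate}
\end{Proposition}
\begin{proof}
(1) Put $M=\overline U\,\overline F$. Each $\overline UB$ carries an $M$-algebra structure, so each object of $\ca$ admits algebra structure. Conversely, if $(X,s)$ carries an $M$-algebra structure then it is a retract of $M(X,s)$. So $X$ is a retract of $UB_s$ and lies in $\ca$.

For accessibility, choose $\lambda$ such that $\ck$ is locally $\lambda$-presentable, $\cb$ has $\lambda$-filtered colimits and $U$ preserves them. We first show that $\pi$ creates $\lambda$-filtered colimits. Let $(X_i,s_i)$ be a $\lambda$-filtered diagram in $\ck/S$, let $k_i:X_i\to X$ be its colimit in $\ck$, and let $B$ be the colimit of the $\overline F(X_i,s_i)$. The composites $X_i\to U\overline F(X_i,s_i)\to UB$ induce $u:X\to UB$, whose type $s$ restricts along each $k_i$ to $s_i$.

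Suppose that the type of $u':X\to UB'$ also restricts to each $s_i$. The morphisms $u'k_i:(X_i,s_i)\to\overline UB'$ then form a cocone. Its transpose induces $g:B\to B'$ with $Ug\circ u=u'$, so $u'$ has type $s$. Hence $s$ is the only element of $SX$ restricting to all the $s_i$. Given any cocone with vertex $(Y,t)$, the induced morphism $X\to Y$ must therefore pull $t$ back to $s$. So $(X,s)$ is the colimit in $\ck/S$.

The set of morphisms $(X,s)\to(Y,t)$ is the fibre over $s$ of the function $\ck(X,Y)\to SX$ determined by $t$. It follows that $(X,s)$ is $\lambda$-presentable whenever $X$ is. Up to isomorphism there is only a set of such pairs, and each object of $\ck/S$ is a $\lambda$-filtered colimit of them. So $\ck/S$ is $\lambda$-accessible. Since $\pi\overline U=U$ preserves $\lambda$-filtered colimits, so do $\overline U$ and $M$. The category of $M$-algebras is then accessible by \cite[Theorem 2.78]{AR}, and its forgetful functor to $\ck$ preserves $\lambda$-filtered colimits.

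(2) Let $\Pi\cb$ be the category of small families of objects of $\cb$. A morphism $(B_i)_{i\in I}\to(B'_j)_{j\in I'}$ consists of a function $\sigma:I'\to I$ and morphisms $B_{\sigma j}\to B'_j$. Define $\widehat U:\Pi\cb\to\ck$ by $\widehat U(B_i)_{i}=\prod_iUB_i$. The natural bijections
\[
\ck\Bigl(X,\prod_jUB'_j\Bigr)\cong\prod_j\sum_{s\in SX}\cb(B_s,B'_j)\cong\Pi\cb\bigl((B_s)_{s\in SX},(B'_j)_j\bigr)
\]
show that $\widehat U$ has a left adjoint, and that the resulting monad $T$ has the stated values. Every object in the image of $\widehat U$ admits a $T$-algebra structure, and singleton families show that this includes all of $\ca$. Conversely, an object $X$ admitting a $T$-algebra structure is a retract of $TX$, which is a product of objects of $\ca$.
\end{proof}

We obtain an analogue of (A) in which accessible subcategories are replaced by accessible images.

\begin{Theorem}\label{thm:general}
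Let $\ca$ be a class of objects in a locally presentable category $\ck$, closed under retracts. Then $\ca$ is an accessible image if and only if it is detected by an accessible multimonad. When this is so,
\begin{enumerate}
\item $\ca$ is detected by a monad if and only if it is closed under products;
\item $\ca=\Inj(J)$ for a set $J$ of morphisms if and only if $\ca$ is closed under products and under $\lambda$-filtered colimits for some regular $\lambda$.
\end{enumerate}
\end{Theorem}
\begin{proof}
A class detected by an accessible multimonad is an accessible image by definition. The converse follows from Propositions~\ref{prop:cover} and~\ref{prop:monads}(1). In (1), closure under products is sufficient by Propositions~\ref{prop:cover} and~\ref{prop:monads}(2). It is necessary because monadic functors create products.

For (2) it suffices, by (A), to show that an accessible image closed under $\lambda$-filtered colimits is accessible. We argue as in the proof of \cite[Theorem 13]{Bourke}. Let $\ca$ be the image of $G:\cd\to\ck$. The uniformization theorem \cite[Theorem 2.19]{AR} gives $\mu\geq\lambda$ such that $\cd$ is $\mu$-accessible and $G$ preserves $\mu$-filtered colimits and $\mu$-presentable objects. Every object of $\ca$ is then a $\mu$-filtered colimit of objects $GD$ with $D\in\cd_\mu$. These are $\mu$-presentable in $\ck$, and so also in $\ca$, which is closed under $\mu$-filtered colimits. Thus $\ca$ is $\mu$-accessible.
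\end{proof}

\subsection{Weak equivalences in accessible model categories}

The sets $SX$ may grow quickly with $X$, and there is no reason for the monad of Proposition~\ref{prop:monads} to be accessible. When all objects are fibrant a different construction gives an accessible one. It is a functorial form of the description of weak equivalences by lifting up to relative homotopy \cite{DI,Vogt}, which is also behind the examples in \cite{Bourke}.

\begin{Proposition}\label{prop:fibrant}
If all objects of an accessible model category $\cc$ are fibrant, then $W$ is detected by an accessible monad on $\Arr(\cc)$.
\end{Proposition}
\begin{proof}
Given $f:X\to Y$, apply the accessible (cofibration, trivial fibration) factorisation first to $f$ and then to a codiagonal:
\[
\xymatrix{X\ar[r]^{i}&X'\ar[r]^{p}&Y,}\qquad
\xymatrix@C=2.8pc{X'+_XX'\ar[r]^-{(e_0,e_1)}&Z\ar[r]&X'.}
\]
Both $e_0$ and $e_1$ are trivial cofibrations. Form the pushout on the left below.
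\[
\xymatrix{X'\ar[d]_{e_0}\ar[r]^{p}&Y\ar[d]^{k}&&X\ar[d]_{f}\ar[r]^{i}&X'\ar[d]^{Pf=le_1}\\
Z\ar[r]_{l}&Y'&&Y\ar[r]_{k}&Y'}
\]
Then $k$ is a trivial cofibration, so $l$ and $Pf=le_1$ are weak equivalences. The right square commutes since $le_1i=le_0i=kpi$. It defines a natural transformation $\eta:1\to P$. The functor $P$ is accessible, being built from an accessible factorisation and finite colimits.

If $\eta_f$ has a retraction then $f$ is a retract of $Pf$, and so lies in $W$. Conversely, let $f\in W$. Then $i$ is a trivial cofibration. Hence so are the coprojections $X'\to X'+_XX'$ and, by two out of three, so is $(e_0,e_1)$. As $X$ is fibrant there is $r:X'\to X$ with $ri=1$. As $Y$ is fibrant and $pi=fri$, there is $h:Z\to Y$ with $he_0=p$ and $he_1=fr$. The pushout gives $t:Y'\to Y$ with $tk=1$ and $tl=h$. Now $t\circ Pf=fr$, so $(r,t)$ is a retraction of $\eta_f$.

Thus $W$ consists of the objects admitting algebra structure for the pointed endofunctor $(P,\eta)$. The algebras for an accessible pointed endofunctor of a locally presentable category are the algebras for an accessible monad; see \cite{Kelly} or \cite[Appendix A]{Bourke}.
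\end{proof}

\begin{Theorem}\label{thm:main}
Let $\cc$ be an accessible model category. Its class $W$ of weak equivalences is detected by an accessible multimonad on $\Arr(\cc)$. Furthermore, consider the following conditions.
\begin{enumerate}
\item $W$ is closed under products in $\Arr(\cc)$.
\item $W$ is detected by a monad on $\Arr(\cc)$.
\item $W$ is detected by an accessible monad on $\Arr(\cc)$.
\item $W=\Inj(J)$ for a set $J$ of morphisms of $\Arr(\cc)$.
\end{enumerate}
Then
\[
(1)\iff(2)\ \Longleftarrow\ (3)\ \Longleftarrow\ (4).
\]
Condition \textnormal{(3)} holds if all objects are fibrant. All four conditions are equivalent if $W$ is closed under $\lambda$-filtered colimits for some regular $\lambda$.
\end{Theorem}
\begin{proof}
The class $W$ is closed under retracts, and is an accessible image by Lemma~\ref{lem:W}. Theorem~\ref{thm:general} gives the multimonad, the equivalence of (1) and (2), and the implication from (1) to (4) under the hypothesis on filtered colimits. By (B), (4) implies (3), and (3) trivially implies (2). The statement about fibrant objects is Proposition~\ref{prop:fibrant}.
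\end{proof}

The hypothesis on filtered colimits holds in every combinatorial model category \cite[Theorem 4.1]{RosComb}, and in that case we recover \cite[Theorem 14]{Bourke}.

\section{Ordinal ranks and weak equivalences of forests}\label{sec:forests}

We now show that neither of the one-way implications in Theorem~\ref{thm:main} can be reversed.

A \emph{forest} is a diagram of sets $X_0\leftarrow X_1\leftarrow X_2\leftarrow\cdots$. Forests form a presheaf category $\For$. The elements of the sets $X_n$ are the \emph{nodes}, those of $X_0$ are the \emph{roots}, and the \emph{children} of $x\in X_n$ are its preimages in $X_{n+1}$.

A node has \emph{rank} $\infty$ if it begins an infinite sequence of nodes, each a child of the one before. The other nodes receive ordinal ranks by well-founded recursion, using the first of the formulae
\[
\rk(x)=\sup\{\rk(y)+1: y\text{ a child of }x\},\qquad
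\nm X=\sup\{\rk(x)+1:x\in X_0\}.
\]
We take $\infty$ to exceed all ordinals and to be absorbing for addition, so that the first formula holds at every node. The second defines the rank $\nm X$ of a forest.

For an ordinal $\alpha$, let $D_\alpha$ be the forest whose nodes at level $n$ are the sequences $\beta_0>\dots>\beta_n$ of ordinals below $\alpha$, the structure maps deleting the last entry. The rank of a node is its last entry, and $\nm{D_\alpha}=\alpha$. The following properties of ranks are standard.

\begin{Lemma}\label{lem:rank}
Let $X$ and $Y$ be forests.
\begin{enumerate}
\item A morphism $g:X\to Y$ satisfies $\rk(x)\leq\rk(gx)$ for all nodes $x$.
\item Suppose that $\nm X\leq\nm Y$. Let $i:A\to X$ be a monomorphism and $g:A\to Y$ a morphism with $\rk(ia)\leq\rk(ga)$ for all nodes $a$. Then $g$ extends along $i$.
\item There is a morphism $X\to Y$ if and only if $\nm X\leq\nm Y$.
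\item $\nm{\sum_iX^{(i)}}=\sup_i\nm{X^{(i)}}$ and $\nm{\prod_iX^{(i)}}=\min_i\nm{X^{(i)}}$, the empty minimum being $\infty$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (1) follows by induction on $\rk(gx)$, there being nothing to prove if this is $\infty$. For (2), regard $i$ as an inclusion and extend $g$ one level at a time, maintaining $\rk(x)\leq\rk(gx)$. If $x\notin A$ is a root, then $\rk(x)+1\leq\nm Y$ provides a root of $Y$ of rank at least $\rk(x)$. If $x\notin A$ is a child of $x'$, then $\rk(x)+1\leq\rk(x')\leq\rk(gx')$ provides such a child of $gx'$. In either case take this node to be $gx$.

Part (3) follows from (1) and the case $A=\varnothing$ of (2). In (4) the formula for coproducts is clear. A factor of least rank maps to a nonempty product by (3), and also receives a map from it. The terminal forest has rank $\infty$.
\end{proof}

We will need a functor realising ordinal addition. Let $X*Y$ be obtained from $X+Y$ by attaching to each node $x$ of $X$ a further copy of $Y$, whose roots become children of $x$. Thus
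\begin{equation}\label{eq:join}
(X*Y)_n=X_n+Y_n+\sum_{p+q+1=n}X_p\times Y_q.
\end{equation}
Write $j:X\to X*Y$ for the inclusion. By induction on $\rk(x)$ we get the first of the equations
\begin{equation}\label{eq:sum}
\rk(jx)=\nm Y+\rk(x),\qquad \nm{X*Y}=\nm Y+\nm X,
\end{equation}
and the second follows from it.

\subsection{Model structures from closure operators}

Let $c$ be a closure operator on the ordinals together with $\infty$: a monotone function with $\alpha\leq c(\alpha)=c(c(\alpha))$. Put
\[
W_c=\{f:X\to Y\ \mid\ c\nm X=c\nm Y\}.
\]
Equivalently, $f\in W_c$ if $\nm Y\leq c\nm X$. When $c$ is the identity these are the weak equivalences of the generalised core model structure of Droz and Zakharevich \cite{DZ}, and the next construction is a variation on theirs.

\begin{Proposition}\label{prop:forests}
Suppose that there is a finitary functor $\Phi:\For\to\For$ with $\nm{\Phi X}=c\nm X$ for all $X$. Then $\For$ has a model structure with finitary factorisations whose weak equivalences are $W_c$ and whose cofibrations are the coproduct injections. The class $W_c$ is closed under products. If $c$ is the identity then all objects are fibrant.
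\end{Proposition}
\begin{proof}
The class $W_c$ consists of the morphisms inverted by the functor $X\mapsto c\nm X$. So it satisfies two out of three and is closed under retracts. It is closed under products by Lemma~\ref{lem:rank}(4), since $c$ preserves minima.

The coproduct injections are the monomorphisms whose image contains all children of each of its nodes, and so are closed under retracts. They have the left lifting property against split epimorphisms. The factorisation $X\to X+Y\to Y$ now shows that these two classes form a weak factorisation system.

The cofibrations in $W_c$ are the injections $A\to A+Z$ with $\nm Z\leq c\nm A$. Define the fibrations by the right lifting property against them. Factor $f:X\to Y$ as
\[
\xymatrix@C=3pc{X\ar[r]&X'=X+(\Phi X\times Y)\ar[r]^-{(f,\pi_2)}&Y.}
\]
The first morphism is a cofibration in $W_c$. Given a lifting problem of such an $A\to A+Z$ against the second, we have
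\[
\nm Z\leq c\nm A\leq c\nm{X'}=c\nm X=\nm{\Phi X}.
\]
So there is a morphism $Z\to\Phi X$, and pairing it with the given $Z\to Y$ solves the problem. By the retract argument we have a second weak factorisation system. Both factorisations are finitary.

A split epimorphism is a fibration and lies in $W_c$. Conversely, if $f:X\to Y$ is a fibration in $W_c$ then $X\to X+Y$ is in $W_c$, and lifting it against $f$ gives a section of $f$. This completes the model category axioms. Finally, if $c$ is the identity then each trivial cofibration has a retraction by Lemma~\ref{lem:rank}(3), so all objects are fibrant.
\end{proof}

The proposition applies to the identity operator, with $\Phi$ the identity functor. Our second operator $d$ fixes $0$ and $\infty$, and sends any other $\alpha$ to the least ordinal $\omega^\gamma\geq\alpha$ with $\gamma\geq1$. We have $d(\beta+1)=(\beta+1)\cdot\omega$ for each ordinal $\beta$, and $d(\mu)=\mu$ for each uncountable cardinal $\mu$.

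For a root $x$ of $X$, let $X^x$ be the subforest consisting of $x$ and its descendants. Define
\[
\Phi X=\sum_{x\in X_0}\ \sum_{n\geq1}(X^x)^{*n},
\]
where $Z^{*1}=Z$ and $Z^{*(n+1)}=Z*Z^{*n}$. A morphism $g:X\to Y$ restricts to morphisms $X^x\to Y^{gx}$, and so $\Phi$ is a functor. By \eqref{eq:join}, each level of $\Phi X$ is naturally a coproduct of finite fibre products $X_{p_1}\times_{X_0}\dots\times_{X_0}X_{p_k}$, so $\Phi$ is finitary. By \eqref{eq:sum},
\[
\nm{\Phi X}=\sup_{x\in X_0}\,\sup_{n\geq 1}\,(\rk(x)+1)\cdot n=\sup_{x\in X_0}d(\rk(x)+1)=d\nm X.
\]
The last step uses that the fixed points of $d$ are closed under suprema. So Proposition~\ref{prop:forests} applies to $d$.

\subsection{The two counterexamples}

\begin{Theorem}\label{thm:sharp}
Each of $W_{\mathrm{id}}$ and $W_d$ is the class of weak equivalences of an accessible model structure on $\For$.
\begin{enumerate}
\item $W_{\mathrm{id}}$ is detected by an accessible monad, but is not $\Inj(J)$ for any set $J$ of morphisms, or even of cones.
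\item $W_d$ is detected by a monad, but by no accessible monad.
\end{enumerate}
\end{Theorem}
\begin{proof}
The positive assertions follow from Proposition~\ref{prop:forests} and Theorem~\ref{thm:main}.

(1) Let $\lambda$ be a regular cardinal. For $\alpha<\lambda$, let $Y^{(\alpha)}\subseteq D_{\lambda+1}$ consist of $D_{\alpha+1}$ together with the sequences $(\lambda,\beta_1,\dots,\beta_n)$, $n\geq0$, in which all $\beta_i<\alpha$. Its root $(\lambda)$ has rank $\alpha$, so the inclusion $D_{\alpha+1}\to Y^{(\alpha)}$ is in $W_{\mathrm{id}}$. These inclusions form a $\lambda$-chain with colimit $D_\lambda\to D_{\lambda+1}$, which is not in $W_{\mathrm{id}}$. Thus $W_{\mathrm{id}}$ is not closed under $\lambda$-filtered colimits for any $\lambda$, and (A) applies.

(2) Suppose that a monad $T$ detects $W_d$ and preserves $\lambda$-filtered colimits, where $\lambda$ is uncountable and regular. Let $HY$ be the domain of the arrow $T(\varnothing\to Y)$. Then $H:\For\to\For$ preserves $\lambda$-filtered colimits. We claim that for all forests $Y$ and ordinals $\alpha$,
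\begin{gather}
\nm Y\leq d\nm{HY},\label{eq:lower}\\
\nm Y\leq d(\alpha)\ \implies\ \nm{HY}\leq\alpha.\label{eq:upper}
\end{gather}
For \eqref{eq:lower}, the free algebra $T(\varnothing\to Y)$ lies in $W_d$, and the unit maps $Y$ to its codomain. For \eqref{eq:upper}, the injection $D_\alpha\to D_\alpha+Y$ lies in $W_d$ and so admits a $T$-algebra structure. It receives a morphism from $\varnothing\to Y$, and hence one from $T(\varnothing\to Y)$. This gives a morphism $HY\to D_\alpha$.

Fix a set of representatives $A$ for the forests with fewer than $\lambda$ nodes. Let $\mu$ be an uncountable regular cardinal greater than the number of pairs $(A,a)$ with $a$ a node of $HA$. Put $Y=D_{\mu+1}$. Since $d(\mu)=\mu$, \eqref{eq:lower} gives $\nm{HY}>\mu$. So $HY$ has a root $h$ of rank at least $\mu$, and for each $\xi<\mu$ we can choose a child $h_\xi$ of $h$ of rank at least $\xi$.

The forest $Y$ is the $\lambda$-filtered union of its subforests with fewer than $\lambda$ nodes. Therefore $h_\xi=H(i_\xi)(a_\xi)$ for one of our pairs $(A_\xi,a_\xi)$ and some monomorphism $i_\xi:A_\xi\to Y$. By the choice of $\mu$, the pair has a constant value $(A,a)$ on an unbounded set $\Xi\subseteq\mu$. Fix $\zeta\in\Xi$.

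Consider the inclusion $j:Y\to Y*Y$ of the first factor. By \eqref{eq:sum}, every node in its image has rank greater than $\mu$, whereas every node of $Y$ has rank at most $\mu$. For each $\xi\in\Xi$, Lemma~\ref{lem:rank}(2) therefore provides a commutative square
\[
\xymatrix{A\ar[d]_{i_\xi}\ar[r]^{i_\zeta}&Y\ar[d]^{j}\\
Y\ar@{.>}[r]_-{g_\xi}&Y*Y.}
\]
Applying $H$ and evaluating at $a$ gives $H(j)(h_\zeta)=H(g_\xi)(h_\xi)$. By Lemma~\ref{lem:rank}(1), this one node has rank at least $\xi$ for every $\xi\in\Xi$, and so has rank at least $\mu$. It is a child of the root $H(j)(h)$. Hence
\[
\nm{H(Y*Y)}\geq\mu+2.
\]
On the other hand $\nm{Y*Y}=\mu\cdot2+1\leq\mu\cdot\omega=d(\mu+1)$. So \eqref{eq:upper} gives $\nm{H(Y*Y)}\leq\mu+1$, a contradiction.
\end{proof}

\subsection{An obstruction to extending Smith's theorem}

Smith's theorem \cite[Theorem 1.7]{Beke} starts from a cofibrantly generated weak factorisation system $(\mathcal L,\mathcal R)$ on a locally presentable category. It produces a model structure with cofibrations $\mathcal L$ and weak equivalences $W$ provided that
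\begin{itemize}
\item[(i)] $W$ satisfies two out of three, is closed under retracts, and contains $\mathcal R$;
\item[(ii)] $\mathcal L\cap W$ is closed under pushouts and transfinite composites;
\item[(iii)] $W$ satisfies a solution set condition, as any injectivity class of a set of morphisms in the arrow category does.
\end{itemize}
Rosick\'y has given a version for accessible weak factorisation systems under stronger hypotheses; see \cite[Proposition 5.3]{RosAcc} and its correction in \cite{RosRem}. Some strengthening is unavoidable, even when $W$ satisfies all four conditions of Theorem~\ref{thm:main}.

\begin{Proposition}\label{prop:smith}
Let $(\mathcal L,\mathcal R)$ be the accessible weak factorisation system of coproduct injections and split epimorphisms on $\For$. There is a class $W$ satisfying \textnormal{(i)} and \textnormal{(ii)}, which is the injectivity class of a single morphism of $\Arr(\For)$, such that no model structure has cofibrations $\mathcal L$ and weak equivalences $W$.
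\end{Proposition}
\begin{proof}
Let $W$ consist of the morphisms $X\to Y$ for which $\nm X$ and $\nm Y$ are both ordinals or both $\infty$. A forest has rank $\infty$ if and only if it receives a morphism from the terminal forest $1$. So $W$ is the injectivity class of the morphism $(\varnothing\to1)\to(1\to1+1)$ given by the pushout square defining $1+1$.

Condition (i) is clear. An injection $A\to A+Z$ is in $W$ if and only if $\nm A=\infty$ or $\nm Z<\infty$. This gives closure under pushouts. It also gives closure under transfinite composites, because a coproduct of forests of ordinal rank has ordinal rank.

If the model structure existed, each $\varnothing\to D_\alpha$ would be a trivial cofibration. A fibrant replacement of $\varnothing$ would then have ordinal rank and yet receive a morphism from every $D_\alpha$. This contradicts Lemma~\ref{lem:rank}(3).
\end{proof}

\section{From multimonads to accessible monads}\label{sec:frames}

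The failure in Theorem~\ref{thm:sharp}(2), like any failure of closure under products, can be removed by a Quillen equivalence. By Proposition~\ref{prop:fibrant} it is enough to make all objects fibrant.

In the combinatorial case Bourke does this with algebraically fibrant objects. He equips a path object with fillers by treating each lifting problem separately, according to whether it factors through the constant paths. In an accessible model category the fillers are subject to compatibility conditions, which such a case distinction need not respect. We instead put algebraic structure on simplicial resolutions, in such a way that path objects are given by a limit construction.

The use of resolutions to find simplicial replacements is due to Dugger \cite{DugSimp} and to Rezk, Schwede and Shipley \cite{RSS}, under additional hypotheses on the model category. Dugger \cite{DugPres} also showed that every combinatorial model category has a simplicial replacement.

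\subsection{Frames}

For a complete category $\ck$ let $s\ck=[\Delta^{op},\ck]$. Given $X\in s\ck$ and a simplicial set $K$, let $\{K,X\}\in\ck$ be the weighted limit, so that $\{\Delta^n,X\}=X_n$. The usual simplicial cotensor on $s\ck$ is
\[
(X^K)_n=\{K\times\Delta^n,X\}.
\]
It preserves limits in $X$ and takes colimits in $K$ to limits. There are coherent isomorphisms $X^{\Delta^0}\cong X$ and $(X^K)^{K'}\cong X^{K\times K'}$. All of this is preserved by continuous functors out of $\ck$. For $k:K\to K'$ and $p:X\to Y$ we write
\[
X^k:X^{K'}\to X^K\qquad\text{and}\qquad p^{[k]}:X^{K'}\to X^K\times_{Y^K}Y^{K'}
\]
for the induced morphisms.

Let $\cc$ be an accessible model category. We use two model structures on $s\cc$, both with the levelwise weak equivalences. The \emph{Reedy} structure is accessible, because its factorisations are built level by level from those of $\cc$ using finite limits and colimits. The \emph{injective} structure has the levelwise cofibrations, and exists by \cite[Theorem 3.4.1]{HKRS} together with \cite{GKR}. Reedy trivial cofibrations are levelwise trivial cofibrations, so injective fibrations are Reedy fibrations.

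Call $X\in s\cc$ a \emph{frame} if it is Reedy fibrant and all its simplicial operators are weak equivalences.

\begin{Lemma}\label{lem:frames}
Let $k:K\to K'$ be a monomorphism of simplicial sets and $p:X\to Y$ a morphism of $s\cc$.
\begin{enumerate}
\item If $p$ is a Reedy fibration or a Reedy trivial fibration, then so is $p^{[k]}$.
\item If $p$ is an injective fibration, then so is $p^{[k]}$.
\item If $k$ is anodyne and $X$ is a frame, then $X^k$ is a levelwise trivial fibration. If $Y$ is also a frame, then $p^{[k]}$ is a levelwise weak equivalence.
\end{enumerate}
\end{Lemma}
\begin{proof}
We use two facts from \cite[Section 5.4]{Hovey} about a monomorphism $A\to B$ of simplicial sets. First, if $p$ is a Reedy (trivial) fibration then
\[
\{B,X\}\to\{A,X\}\times_{\{A,Y\}}\{B,Y\}
\]
is a (trivial) fibration. Second, if $X$ is a frame and $A\to B$ is anodyne, then $\{B,X\}\to\{A,X\}$ is a trivial fibration.

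The relative matching maps of $p^{[k]}$ are the displayed morphisms for the inclusions $K\times\Delta^n\cup K'\times\partial\Delta^n\to K'\times\Delta^n$. This proves (1). The second fact, applied to $k\times\Delta^n$, gives the first part of (3). The rest of (3) follows because $X^k$ is $p^{[k]}$ followed by a pullback of $Y^k$.

For (2), the left adjoint of $(-)^K$ sends $C$ to the simplicial object $K\cdot C$ with $(K\cdot C)_n=K_n\cdot C_n$. By adjointness we must show that, for a levelwise trivial cofibration $a:C\to D$, the morphism
\[
K'\cdot C+_{K\cdot C}K\cdot D\to K'\cdot D
\]
is another. At level $n$ it is the coproduct of the identity of $K_n\cdot D_n$ with one copy of $a_n$ for each element of $K'_n\setminus K_n$.
\end{proof}

\subsection{Algebraic frames}

Apply the factorisations of Section~\ref{sec:images} levelwise in $s\cc$. An $\cf$-cleavage of $p:X\to Y$ in $s\cc$ is then a morphism $r:Ep\to X$ of simplicial objects with $r\circ Lp=1$ and $p\circ r=Rp$. Equivalently, it is a lift of $p$ to an object of $s\Clov(\cf)$. We define $\cf^t$-cleavages in the same way.

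Let $b_n:\partial\Delta^n\to\Delta^n$ be the boundary inclusion and $v_n:\Delta^0\to\Delta^n$ the initial vertex. An \emph{algebraic frame} is an object $X\in s\cc$ equipped, for each $n\geq0$, with an $\cf$-cleavage of $X^{b_n}$ and an $\cf^t$-cleavage of $X^{v_n}$. Morphisms preserve the cleavages. So we have a pullback
\begin{equation}\label{eq:pullback}
\vcenter{\xymatrix@C=6pc{\AFr\ar[d]_{V}\ar[r]&\prod_n\bigl(s\Clov(\cf)\times s\Clov(\cf^t)\bigr)\ar[d]\\
s\cc\ar[r]^-{X\mapsto(X^{b_n},X^{v_n})_n}&\prod_n\bigl(\Arr(s\cc)\times\Arr(s\cc)\bigr).}}
\end{equation}
The lower and right functors are right adjoints between locally presentable categories, and the right one is a faithful isofibration creating limits. The square is therefore a bipullback \cite{JS}. Locally presentable categories and right adjoints are closed under bilimits \cite[Theorem 2.18]{Bird}. So $\AFr$ is locally presentable, and $V$ is a faithful right adjoint which creates limits.

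Each algebraic frame $X$ is a frame. Indeed, level $0$ of $X^{b_n}$ is the $n$th matching map of $X$, which is thus a fibration. Level $0$ of $X^{v_n}$ is a trivial fibration $X_n\to X_0$, so its section, the degeneracy $X_0\to X_n$, is a weak equivalence. Every simplicial operator commutes with these degeneracies, and so is a weak equivalence too.

The reason for placing cleavages on the whole of $X^{b_n}$ and $X^{v_n}$, and not only on their levels $0$, is that cotensors then lift. Let $X$ be an algebraic frame, $K$ a simplicial set and $k$ one of the $b_n$ or $v_n$. Forming the cotensor by $K$ in $s\Clov(\cf)$ or $s\Clov(\cf^t)$ gives a cleavage of
\[
(X^k)^K\cong(X^K)^k.
\]
This makes $X^K$ an algebraic frame, functorially in $X$ and $K$. The isomorphisms $X^{\Delta^0}\cong X$ and $(X^K)^{K'}\cong X^{K\times K'}$ preserve the cleavages, since the corresponding isomorphisms exist in $s\Clov(\cf)$ and $s\Clov(\cf^t)$.

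As $V$ is conservative, continuous and accessible, the lifted functor $(-)^K$ is continuous and accessible, and so has a left adjoint. Likewise $K\mapsto X^K$ takes colimits to limits. It follows in the usual way that $\AFr$ is a tensored and cotensored simplicial category, in which an $n$-simplex from $X$ to $Y$ is a morphism $X\to Y^{\Delta^n}$.

Let $U:\AFr\to\cc$ send $X$ to $X_0$. It has a left adjoint $F$, the composite of the constant diagram functor with the left adjoint of $V$.

\begin{Theorem}\label{thm:frames}
Let $\cc$ be an accessible model category.
\begin{enumerate}
\item $\AFr$ is an accessible simplicial model category, whose weak equivalences and fibrations are the levelwise weak equivalences and the Reedy fibrations. All its objects are fibrant.
\item The adjunction $F\dashv U$ is a Quillen equivalence between $\cc$ and $\AFr$.
\item The weak equivalences of $\AFr$ are detected by an accessible monad on $\Arr(\AFr)$.
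\end{enumerate}
\end{Theorem}
\begin{proof}
(1) By \cite[Theorem 2.6 and Corollary 2.7]{GKR}, the two Reedy weak factorisation systems lift along $V$ to accessible ones on $\AFr$. These form a model structure provided that each $j:A\to B$ with the left lifting property against the fibrations is a weak equivalence. We check this by Quillen's path object argument.

All objects are fibrant, being frames. So there is $r:B\to A$ with $rj=1$. By Lemma~\ref{lem:frames}(1) and (3), the morphism $B^{\Delta^1}\to B\times B$ of $\AFr$ is a fibration whose two components are weak equivalences. Choose a filler $h$ in the square
\[
\xymatrix{A\ar[d]_{j}\ar[r]^{j}&B\ar[r]&B^{\Delta^1}\ar[d]\\
B\ar@{.>}[urr]_{h}\ar[rr]_-{\langle1,jr\rangle}&&B\times B.}
\]
The first component shows that $h$ is a weak equivalence. The second then shows that $jr$ is one. Since $j$ is a retract of $jr$, the model structure exists. Lemma~\ref{lem:frames}(1) and (3) also give the cotensor form of the axiom for a simplicial model category.

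(2) The functor $U$ preserves fibrations. It preserves and reflects weak equivalences, since all simplicial operators of a frame are weak equivalences. So it suffices to show that each unit $C\to UFC$ is a weak equivalence. We adapt the retract argument of \cite[Theorem 19]{Bourke}.

Put $X=VFC$, and regard $C$ as a constant simplicial object. The morphism in question is level $0$ of the unit $\eta:C\to X$ of the adjunction between $s\cc$ and $\AFr$. Factor $\eta$ in the injective model structure as
\[
\xymatrix{C\ar[r]^{i}&Z\ar[r]^{q}&X,}
\]
with $i$ a trivial cofibration and $q$ a fibration. Then $Z$ is Reedy fibrant and receives a levelwise weak equivalence from a constant object, so it is a frame. We claim that it can be made an algebraic frame in such a way that $q$ preserves the cleavages.

Let $k:K\to K'$ be one of the $b_n$ or $v_n$. Write $(L,E,R)$ for the corresponding levelwise factorisation, and $r:E(X^k)\to X^{K'}$ for the given cleavage. The morphism $q$ induces a square $Z^k\to X^k$, and so a morphism $e:E(Z^k)\to E(X^k)$. By naturality of the factorisation and the equations for $r$,
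\[
X^k\circ re=q^K\circ R(Z^k)\qquad\text{and}\qquad re\circ L(Z^k)=q^{K'}.
\]
So we have a commutative square
\[
\xymatrix@C=5pc{Z^{K'}\ar[d]_{L(Z^k)}\ar[r]^{1}&Z^{K'}\ar[d]^{q^{[k]}}\\
E(Z^k)\ar@{.>}[ur]^{r'}\ar[r]_-{\langle R(Z^k),\,re\rangle}&Z^K\times_{X^K}X^{K'}.}
\]
Its right side is an injective fibration by Lemma~\ref{lem:frames}(2). If $k=b_n$, the left side is a levelwise trivial cofibration. If $k=v_n$, the left side is a levelwise cofibration and the right side is a weak equivalence by Lemma~\ref{lem:frames}(3). In both cases a filler $r'$ exists. The upper triangle and the first component of the lower triangle say that $r'$ is a cleavage of $Z^k$. The second component says that $q$ preserves it. This proves the claim.

Since $FC$ is free, there is now a morphism $l:FC\to Z$ of algebraic frames with $l\eta=i$. The endomorphism $ql$ of $FC$ satisfies $ql\eta=\eta$, and so is the identity. Thus $\eta$ is a retract of $i$, and is a levelwise trivial cofibration.

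(3) This follows from (1) and Proposition~\ref{prop:fibrant}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Series 189, Cambridge University Press, 1994.

\bibitem{BMR} T.~Barthel, J.~P.~May and E.~Riehl, Six model structures for DG-modules over DGAs: model category theory in homological action, \emph{New York J. Math.} 20 (2014).

\bibitem{Beke} T.~Beke, Sheafifiable homotopy model categories, \emph{Math. Proc. Cambridge Philos. Soc.} 129 (2000).

\bibitem{Bird} G.~J.~Bird, \emph{Limits in 2-categories of locally-presented categories}, PhD thesis, University of Sydney, 1984.

\bibitem{Bourke} J.~Bourke, Equipping weak equivalences with algebraic structure, \emph{Math. Z.} 294 (2020); arXiv:1712.02523.

\bibitem{BH} J.~Bourke and S.~Henry, Algebraically cofibrant and fibrant objects revisited, arXiv:2005.05384.

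\bibitem{Diers} Y.~Diers, Multimonads and multimonadic categories, \emph{J. Pure Appl. Algebra} 17 (1980), 153--170.

\bibitem{DM} A.~Do\~na Mateo, Pushforward monads, arXiv:2406.15256.

\bibitem{DZ} J.-M.~Droz and I.~Zakharevich, Model categories with simple homotopy categories, arXiv:1312.4245.

\bibitem{DugSimp} D.~Dugger, Replacing model categories with simplicial ones, \emph{Trans. Amer. Math. Soc.} 353 (2001).

\bibitem{DugPres} D.~Dugger, Combinatorial model categories have presentations, \emph{Adv. Math.} 164 (2001).

\bibitem{DI} D.~Dugger and D.~Isaksen, Weak equivalences of simplicial presheaves, \emph{Contemp. Math.} 346 (2004).

\bibitem{GKR} R.~Garner, M.~Kedziorek and E.~Riehl, Lifting accessible model structures, \emph{J. Topol.} 13 (2020); arXiv:1802.09889.

\bibitem{HKRS} K.~Hess, M.~Kedziorek, E.~Riehl and B.~Shipley, A necessary and sufficient condition for induced model structures, \emph{J. Topol.} 10 (2017); arXiv:1509.08154.

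\bibitem{Hovey} M.~Hovey, \emph{Model categories}, Math. Surveys and Monographs 63, American Mathematical Society, 1999.

\bibitem{JS} A.~Joyal and R.~Street, Pullbacks equivalent to pseudopullbacks, \emph{Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.} 34 (1993).

\bibitem{Kelly} G.~M.~Kelly, A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on, \emph{Bull. Austral. Math. Soc.} 22 (1980).

\bibitem{MP} M.~Makkai and R.~Par\'e, \emph{Accessible categories: the foundations of categorical model theory}, Contemp. Math. 104, American Mathematical Society, 1989.

\bibitem{Nikolaus} T.~Nikolaus, Algebraic models for higher categories, \emph{Indag. Math.} 21 (2011).

\bibitem{Osmond} A.~Osmond, On Diers theory of Spectrum I: stable functors and right multi-adjoints, arXiv:2012.00853.

\bibitem{RSS} C.~Rezk, S.~Schwede and B.~Shipley, Simplicial structures on model categories and functors, \emph{Amer. J. Math.} 123 (2001); arXiv:math/0101162.

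\bibitem{RosComb} J.~Rosick\'y, On combinatorial model categories, \emph{Appl. Categ. Structures} 17 (2009); arXiv:0708.2185.

\bibitem{RosAcc} J.~Rosick\'y, Accessible model categories, \emph{Appl. Categ. Structures} 25 (2017); arXiv:1503.05010.

\bibitem{RosRem} J.~Rosick\'y, Remarks on combinatorial and accessible model categories, arXiv:2006.03251.

\bibitem{Vogt} R.~M.~Vogt, The HELP-lemma and its converse in Quillen model categories, \emph{J. Homotopy Relat. Struct.} 6 (2011).

\end{thebibliography}

\end{document}
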